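\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\dbar}{\bar\partial}
\newcommand{\rmax}{\widetilde{\max}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Nakano positivity and a single line bundle]{Nakano positivity in terms of the optimal $L^2$-estimate for a single line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Ning, Wang and Zhou proved that a smooth Hermitian holomorphic vector bundle is Nakano semi-positive if H\"ormander's estimate holds with constant one after twisting by every positive Hermitian line bundle. We show that on a K\"ahler manifold of dimension $n$ a single line bundle suffices, at every point where its Seshadri constant exceeds $n$. The bound $n$ is optimal for every $n\ge2$. On projective manifolds we also treat singular Hermitian metrics: the estimate for $(n,1)$-forms and one such line bundle implies the optimal estimates in all degrees, for all weights, on all Stein open sets. Finally we answer two questions of the same authors. No bundle satisfies their $L^p$-estimate conditions when $p\neq2$, and their multiple coarse $L^2$-estimate condition does not imply Nakano semi-positivity.
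\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much of H\"ormander's $L^2$-estimate of $\dbar$ is needed to recover the curvature of a vector bundle. The main theorem of Deng--Ning--Wang--Zhou \cite[Theorem 1.1]{DNWZ} deduces Nakano semi-positivity from the estimate for \emph{all} positive line bundles, and its proof uses unboundedly high tensor powers. We show that one line bundle is enough, and we find the optimal lower bound for its Seshadri constant. Theorem numbers from \cite{DNWZ} refer to the arXiv version.

We begin with two definitions. All vector bundles are holomorphic and of finite rank, and all manifolds are connected.

\begin{defn}\label{def:est}
Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$ and let $A$ be a positive line bundle on $X$, with no metric fixed. Let $(E,h)$ be a Hermitian vector bundle and let $\theta$ be a continuous $\mathrm{End}(E)$-valued $(1,1)$-form with $\theta^*=\theta$. We say that $(E,h)$ satisfies \emph{the optimal $L^2$-estimate condition for $(A,\theta)$} if the following holds. Let $h_A$ be a smooth metric on $A$ with positive curvature, and let $f$ be a smooth, compactly supported, $\dbar$-closed $(n,1)$-form with values in $E\otimes A$. Suppose that $i\Theta_{A,h_A}\otimes Id_E+\theta>0$ on $\operatorname{supp}f$ in the sense of Nakano. Then there is $u$ with $\dbar u=f$ and
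\begin{equation}\label{eq:est}
\int_X|u|^2_{h\otimes h_A}dV_\omega\le\int_X\la B_{h_A,\theta}^{-1}f,f\ra_{h\otimes h_A}dV_\omega ,
\end{equation}
whenever the right side is finite. Here $B_{h_A,\theta}=[i\Theta_{A,h_A}\otimes Id_E+\theta,\Lambda_\omega]$.

If $\theta=0$, we write $B_{h_A}$, speak of the condition \emph{for $A$}, and allow $h$ to be singular, that is, measurable and almost everywhere finite and positive definite.
\end{defn}

\begin{defn}\label{def:ses}
The \emph{Seshadri constant} $\varepsilon(A,x)$ is the supremum of the numbers $\gamma\ge0$ for which $A$ has a metric that is smooth with positive curvature on $X\setminus\{x\}$ and has local weight $\gamma\log|z|^2+O(1)$ in coordinates centered at $x$.
\end{defn}

For projective $X$ this is the usual Seshadri constant, see \S\ref{sub:ses}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$, $A$, $(E,h)$ and $\theta$ be as in Definition \ref{def:est}, with $h$ smooth. If $(E,h)$ satisfies the optimal $L^2$-estimate condition for $(A,\theta)$, then $i\Theta_{E,h}\ge\theta$ in the sense of Nakano at every point $x$ with $\varepsilon(A,x)>n$.
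\end{thm}

If $L$ is positive and $x$ is given, then $\varepsilon(L^m,x)>n$ for large $m$. So Theorem \ref{thm:main} contains the sufficiency statement of \cite[Theorem 1.1]{DNWZ}. On a projective manifold the power can be chosen in terms of the dimension alone.

\begin{cor}\label{cor:main}
Let $X$ be projective and let $A$ be ample with $\varepsilon(A,x)>n$ at one point. For example, $A=L^{n^2+1}$ for any ample $L$, or $A=L^{n+1}$ for an ample $L$ if $L$ is globally generated or $n\le2$. For smooth $h$, the optimal $L^2$-estimate condition for $(A,\theta)$ implies $i\Theta_{E,h}\ge\theta$ on all of $X$. Moreover, $(E,h)$ is Nakano semi-positive if and only if it satisfies the optimal $L^2$-estimate condition for $A$.
\end{cor}

As in \cite{DNWZ}, the proof of Theorem \ref{thm:main} combines \eqref{eq:est} with the Bochner--Kodaira--Nakano identity and then localizes. Their Gaussian weights $m|z|^2$ are not available on a fixed line bundle. We localize by a logarithmic pole instead, and we choose the form $f$ so that the unbounded curvature of the weight cancels exactly.

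The theorem of \cite{DNWZ} has been extended to other bidegrees by Watanabe \cite{Wat} and Huang \cite{Hua}. It also underlies Inayama's definition of Nakano positivity for singular metrics \cite{Ina}. Liu \cite{Liu}, Liu--Xu--Zhang \cite{LXZ} and Matsumura \cite{Mat} deduce Griffiths semi-positivity of non-smooth metrics from optimal estimates. In these works the estimate is assumed for all positive line bundles or for all local strictly plurisubharmonic weights. Our second result reduces hypotheses of this type, for smooth data, to a single line bundle.

\begin{thm}\label{thm:sing}
Let $X$ be projective and let $A$ be ample with $\varepsilon(A,x)>n$ at one point. Let $h$ be a singular Hermitian metric on $E$ which is bounded below by a smooth metric and has integrable coefficients on some nonempty open set. The following are equivalent.
\begin{itemize}
\item[(1)] $(E,h)$ satisfies the optimal $L^2$-estimate condition for $A$.
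\item[(2)] Let $\Omega$ be $X$ or a Stein open subset of $X$, with a K\"ahler form $\omega'$. Let $A'$ be a line bundle on $X$ with a smooth metric $h_{A'}$ of positive curvature over $\Omega$, and let $q\ge1$. For every smooth $\dbar$-closed $(n,q)$-form $g$ on $\Omega$ with values in $E\otimes A'$, there is $u$ with $\dbar u=g$ and
\[
\int_\Omega|u|^2_{h\otimes h_{A'}}dV_{\omega'}\le\int_\Omega\la B_{h_{A'}}^{-1}g,g\ra_{h\otimes h_{A'}}dV_{\omega'},
\]
whenever the right side is finite.
\end{itemize}
\end{thm}

In particular, (1) implies that $h$ is $L^2$-optimal in the sense of \cite[Definition 1.2]{LXZ}. If in addition $h^*$ is strongly upper semi-continuous, then $h$ is Griffiths semi-positive by \cite[Theorem 1.3]{LXZ}.

The proof approximates $h$ by smooth Nakano semi-positive metrics on a space of global sections, using Berndtsson's curvature formula \cite{Ber}. That positivity of such families follows from the optimal estimate alone is also used in \cite[\S4]{LXZ}. Convolution appears in a related way in \cite{Mat}.

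The next theorem shows that the bound $n$ and the exponent $n+1$ cannot be lowered, and that compactness is needed in Corollary \ref{cor:main}.

\begin{thm}\label{thm:sharp}
Let $n\ge2$.
\begin{itemize}
\item[(1)] If $X$ is projective, $A$ is ample and $H^0(X,K_X\otimes A)=0$, then some Hermitian line bundle with negative curvature satisfies the optimal $L^2$-estimate condition for $A$. This applies to $(\PP^n,\OO(n))$, whose Seshadri constant is $n$ at every point.
\item[(2)] For every $k\geq 1$ there are a complete K\"ahler manifold of dimension $n$, a positive line bundle $L$ on it, and a Hermitian line bundle which is not semi-positive but satisfies the optimal $L^2$-estimate condition for each of $L,L^2,\dots,L^k$.
\end{itemize}
\end{thm}

Thus the optimal exponent for ample and globally generated $L$ is $n+1$ when $n\geq2$. For arbitrary ample $L$ and $n\ge3$ we only show that it lies between $n+1$ and $n^2+1$.

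\begin{problem}
Does the conclusion of Corollary \ref{cor:main} hold for $A=L^{n+1}$ and every ample $L$?
\end{problem}

A positive answer would follow from the conjectural bound $\varepsilon(L,x)\ge1$ at very general points \cite{EKL}. By Theorem \ref{thm:sharp} it would imply $H^0(X,K_X\otimes L^{n+1})\neq0$. This non-vanishing is a consequence of Fujita's freeness conjecture, of which a proof was recently announced in \cite{Fuj}.

The last part of the paper concerns the exponent $2$ and the constant $1$ in \eqref{eq:est}. The introduction of \cite{DNWZ} asks whether its main theorem holds for $p\ne2$. It also asks whether the multiple coarse $L^2$-estimate condition implies Nakano positivity. That condition requires \eqref{eq:est}, with $\theta=0$, for every $E^{\otimes m}$ and every positive $(A,h_A)$, up to constants $C_m$ with $\frac1m\log C_m\to0$. It was introduced by Hosono--Inayama \cite{HI}.

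\begin{thm}\label{thm:Lp}
Let $X$ be a K\"ahler manifold with a positive line bundle, let $h$ be a continuous Hermitian metric on $E\neq0$, and let $0<p<\infty$, $p\ne2$. There is no constant $C$ such that, for all positive $(A,h_A)$ and all $f$ as in Definition \ref{def:est}, the equation $\dbar u=f$ has a solution with
\[
\int_X|u|^p_{h\otimes h_A}dV_\omega\le C\int_X\la B_{h_A}^{-1}f,f\ra^{p/2}_{h\otimes h_A}dV_\omega .
\]
\end{thm}

So for $p\neq2$ the optimal and the multiple coarse $L^p$-estimate conditions of \cite{DNWZ} are never satisfied by continuous metrics. The $L^p$ analogue of their main theorem has a vacuous sufficiency part and a false necessity part. For $p>2$ our argument is a variant of the counterexample of Forn\ae ss--Sibony \cite{FS} in one variable.

\begin{thm}\label{thm:coarse}
Let $h$ be a smooth metric on a trivial bundle $E$ over a pseudoconvex domain in $\C^n$, with $\log\det h$ bounded. If $h$ is Griffiths semi-positive, then it satisfies the multiple coarse $L^2$-estimate condition, with $C_m$ independent of $m$. Hence for $n\ge2$ this condition does not imply Nakano semi-positivity.
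\end{thm}

The converse implication is \cite[Theorem 1.2]{DNWZ}, so for these metrics the coarse condition characterizes Griffiths semi-positivity.

\section{Preliminaries}

\subsection{The estimate in local coordinates}\label{sub:loc}
Fix coordinates $z$ and holomorphic frames of $A$ and $E$, and write $h_A=e^{-\psi}$. Let $\lambda$ be the volume form of $i\sum dz_j\wedge d\bar z_j$. We identify an $(n,0)$-form with a section $u$ of $E$, and an $(n,1)$-form $\sum d\bar z_k\wedge dz\otimes f_k$ with the section $f=(f_1,\dots,f_n)$ of $E^{\oplus n}$.

A Hermitian form $i\sum\theta_{j\bar k}dz_j\wedge d\bar z_k$ with values in $\mathrm{End}(E)$ acts on $E^{\oplus n}$ by $\alpha\mapsto(\sum_j\theta_{j\bar k}\alpha_j)_k$. Nakano positivity means positivity of this operator. We denote by $\theta$, $R$ and $\psi''$ the operators of $\theta$, $i\Theta_{E,h}$ and $i\partial\dbar\psi\otimes Id_E$.

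The two integrands in \eqref{eq:est}, including the volume form, do not depend on $\omega$ (see \cite[Appendix]{DNWZ}). They are
\[
|u|^2_he^{-\psi}d\lambda\qquad\text{and}\qquad\la(\psi''+\theta)^{-1}f,f\ra_he^{-\psi}d\lambda .
\]

Let $D_j$ be the $(1,0)$-derivatives of the Chern connection of $he^{-\psi}$, and put $\dbar_k=\partial/\partial\bar z_k$. For smooth compactly supported $\alpha$, two integrations by parts give the Bochner--Kodaira--Nakano identity
\[
\Big\|\sum_jD_j\alpha_j\Big\|^2=\la\!\la(\psi''+R)\alpha,\alpha\ra\!\ra+\sum_{j,k}\la\!\la\dbar_k\alpha_j,\dbar_j\alpha_k\ra\!\ra ,
\]
where the products are taken in $L^2(he^{-\psi}d\lambda)$. Hence
\begin{equation}\label{eq:BKN}
\Big\|\sum_jD_j\alpha_j\Big\|^2\le\la\!\la(\psi''+R)\alpha,\alpha\ra\!\ra+\sum_{j,k}\|\dbar_k\alpha_j\|^2 .
\end{equation}

\subsection{Gluing of weights and Seshadri constants}\label{sub:ses}
We fix a regularized maximum $\rmax(a,b)$ as in \cite[I.5.18]{Dem}. It is smooth, convex and nondecreasing, and it commutes with adding the same constant to $a$ and $b$. It is at least $\max(a,b)$, with equality if $|a-b|\ge1$. The complex Hessian of $\rmax(\psi_1,\psi_2)$ dominates a convex combination of those of $\psi_1$ and $\psi_2$. Hence the operation preserves both semi-positivity and positivity in given directions.

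Let $A$ be ample on a projective manifold. By \cite[Theorem 6.4]{Dem92}, the Seshadri constant defined by isolated logarithmic poles agrees with the algebraic one. It also equals $\lim_k s_k/k$, where $s_k$ is the largest $\ell$ such that $A^k$ generates $\ell$-jets at $x$; see also \cite[Theorem 5.1.17]{Laz}. The smoothness and strict positivity required in Definition \ref{def:ses} do not change the supremum. They are obtained by convex combination and regularized maximum with a smooth positive metric, as in the proof of Lemma \ref{lem:weights}.

Generation of jets is a Zariski open condition. So we have:
\begin{itemize}
\item[(J)] If $\varepsilon(A,x)>n$ at one point, there are integers $k$ and $\ell>nk$ such that $A^k$ generates $\ell$-jets on a nonempty Zariski open set, and $\varepsilon(A,\cdot)>n$ on that set.
\end{itemize}

For $L$ ample we use three lower bounds. One has $\varepsilon(L,x)\ge1/n$ at very general $x$ \cite{EKL}. One has $\varepsilon(L,x)\ge1$ at very general $x$ if $n\le2$ \cite{EL}, and at every $x$ if $L$ is globally generated \cite[Example 5.1.18]{Laz}.

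\subsection{$L^2$ theory of $\dbar$}

\begin{lem}[H\"ormander--Demailly, {\cite[VIII.6.1]{Dem}}]\label{lem:H}
Let $Y$ be a manifold of dimension $n$ which admits a complete K\"ahler metric, and let $\omega$ be any K\"ahler form on $Y$. Let $F$ be a smooth Nakano semi-positive Hermitian bundle, $(A,h_A)$ a positive line bundle, and $q\ge1$. Let $g$ be a $\dbar$-closed $L^2$ form of type $(n,q)$ with values in $F\otimes A$, and suppose that $I=\int_Y\la B_{h_A}^{-1}g,g\ra dV_\omega$ is finite. Then $g=\dbar u$ with $\int_Y|u|^2dV_\omega\le I$.
\end{lem}

\begin{lem}[{\cite[VIII.7.3]{Dem}}]\label{lem:ext}
If $u\in L^2_{\rm loc}$, $g\in L^1_{\rm loc}$, and $\dbar u=g$ outside a nowhere dense analytic subset, then $\dbar u=g$ everywhere.
\end{lem}

\section{Nakano positivity via a single line bundle}

This section contains the proofs of Theorems \ref{thm:main}--\ref{thm:sharp}.

\subsection{Smooth metrics}
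The following inequality refines the one in \cite[\S3.1]{DNWZ}. The forms $f$ and $\alpha$ are now independent, and the last term measures how far $f$ is from $T\alpha$.

\begin{lem}\label{lem:key}
Use the notation of \S\ref{sub:loc} on a coordinate ball where $T=\psi''+\theta$ is positive. Let $f$ and $\alpha$ be smooth and compactly supported in the ball. If $\dbar u=f$ has a solution satisfying \eqref{eq:est}, then
\begin{equation}\label{eq:key}
\int\Big(\la(R-\theta)\alpha,\alpha\ra+\sum_{j,k}|\dbar_k\alpha_j|^2+\la T^{-1}(f-T\alpha),f-T\alpha\ra\Big)e^{-\psi}d\lambda\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Integration by parts, \eqref{eq:est} and \eqref{eq:BKN} give
\begin{align*}
2\operatorname{Re}\la\!\la f,\alpha\ra\!\ra&=-2\operatorname{Re}\la\!\la u,\textstyle\sum_j D_j\alpha_j\ra\!\ra\le\|u\|^2+\|\textstyle\sum_j D_j\alpha_j\|^2\\
&\le\la\!\la T^{-1}f,f\ra\!\ra+\la\!\la T\alpha,\alpha\ra\!\ra+\la\!\la(R-\theta)\alpha,\alpha\ra\!\ra+\sum_{j,k}\|\dbar_k\alpha_j\|^2 .
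\end{align*}
Move the left side to the right and complete the square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take coordinates centered at $x$ and frames of $A$ and $E$ near $\{|z|\le r_0\}$. By assumption $A$ has a metric, smooth with positive curvature off $x$, whose local weight is $\psi_0=\gamma\log|z|^2+O(1)$ with $\gamma>n$. Let $K$ bound the operator norm of $\theta$ on this ball, and fix $M>K$. For $0<\delta\le1$ put
\[
\rho_\delta=n\log(|z|^2+\delta^2)+M|z|^2 .
\]

Choose $C$, independent of $\delta$, such that $\rho_\delta-C\le\psi_0-1$ near $|z|=r_0$. Since $\gamma>n$, there is $r\in(0,r_0)$, also independent of $\delta$, such that $\rho_\delta-C\ge\psi_0+1$ for $|z|\le r$. Replace $\psi_0$ by $\psi=\rmax(\psi_0,\rho_\delta-C)$ on $\{|z|<r_0\}$. This defines a smooth metric of positive curvature on $A$ over all of $X$. On $\{|z|<r\}$ we have
\[
\psi=\rho_\delta-C,\qquad T=\psi''+\theta\ge(M-K)Id .
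\]

Let $\xi=(\xi_1,\dots,\xi_n)$ be a section of $E^{\oplus n}$ with constant coefficients. Let $\chi\in C_c^\infty(\{|z|<r\})$ equal $1$ for $|z|\le r/2$. Set
\[
\alpha=\chi\xi,\qquad f=\dbar\Big(\chi\sum_j\frac{\partial\psi}{\partial z_j}\,dz\otimes\xi_j\Big).
\]
The form $f$ is admissible in Definition \ref{def:est}, so \eqref{eq:key} holds.

For $|z|<r/2$ we have $\dbar_k\alpha_j=0$ and $f=\psi''\xi$. Hence $f-T\alpha=-\theta\xi$ there, and the bracket in \eqref{eq:key} is at most the continuous function
\[
G=\la(R-\theta)\xi,\xi\ra+\frac{K^2}{M-K}|\xi|^2 ,
\]
which does not depend on $\delta$. For $r/2\le|z|\le r$, both the bracket and $e^{-\psi}$ are bounded uniformly in $\delta$. Therefore
\[
\int_{|z|<r/2}Ge^{-\rho_\delta}d\lambda\ge-C'
\]
with $C'$ independent of $\delta$.

The function $|z|^{-2n}$ is not integrable at $0$. So the mass of $e^{-\rho_\delta}d\lambda$ on $\{|z|<r/2\}$ tends to infinity as $\delta\to0$, while its mass outside any neighborhood of $0$ stays bounded. Dividing by the total mass and letting $\delta\to0$, we get $G(0)\ge0$. Letting $M\to\infty$ gives $\la(R-\theta)\xi,\xi\ra\ge0$ at $x$.
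\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By (J), Theorem \ref{thm:main} applies on a dense set, and the inequality $i\Theta_{E,h}\ge\theta$ extends to $X$ by continuity. The examples follow from $\varepsilon(L^k,x)=k\,\varepsilon(L,x)$ and the lower bounds in \S\ref{sub:ses}. The converse for $\theta=0$ is Lemma \ref{lem:H}.
\end{proof}

\subsection{Singular metrics}
Let $X$ and $A$ be as in Theorem \ref{thm:sing}, and let $e^{-\phi}$ be a smooth positive metric on $A$. By (J) we can choose a nonempty affine open set $U$ on which $A$ is trivial and $A^k$ generates $\ell$-jets, with $\ell>nk$, and which has an \'etale map $z:U\to\C^n$. These properties persist when $U$ is shrunk.

For $t$ in a compact subset of $U$ and small $w\in\C^n$, we write $t+w$ for the point near $t$ with coordinates $z(t)+w$. We first construct a family of metrics which is exactly translation invariant near the diagonal.

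\begin{lem}\label{lem:weights}
Let $D\Subset U$ be open. There are $\gamma>n$, $r>0$, and smooth metrics $e^{-\Psi_\delta}$, $0<\delta\le1$, on the pull-back of $A$ to $D\times X$, with the following properties.
\begin{itemize}
\item[(a)] The curvature is semi-positive, and it is positive on each fiber $\{t\}\times X$.
\item[(b)] For $|w|<r$ we have $\Psi_\delta(t,t+w)=\vartheta_\delta(w):=\gamma\log(|w|^2+\delta^2)+|w|^2$.
\item[(c)] Outside $\{(t,t+w):|w|<r\}$ we have $\Psi_\delta\ge\phi-C$, with $C$ independent of $\delta$.
\end{itemize}
\end{lem}

\begin{proof}
The jet map $U\times H^0(X,A^k)\to J^\ell(A^k)|_U$ is a surjection of vector bundles on an affine variety, so it splits. Hence for each multi-index $\beta$ with $|\beta|=\ell$ there is $S_\beta\in\OO(U)\otimes H^0(X,A^k)$ with $S_\beta(t,t+w)=w^\beta+O(|w|^{\ell+1})$.

Choose $\eta>0$ and $\gamma$ with $n<\gamma<\gamma_1:=(1-\eta)\ell/k$, and put
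\[
\Phi(t,x)=\frac{1-\eta}{k}\log\sum_\beta|S_\beta(t,x)|^2+\eta\,\phi(x).
\]
Locally $e^{\Phi}$ is continuous. Where $\Phi$ is finite, it is smooth and satisfies (a). For some $r_0>0$ we have $\Phi(t,t+w)=\gamma_1\log|w|^2+O(1)$, uniformly for $t\in\overline D$ and $|w|\le r_0$.

Choose $C_1$ so large that $\vartheta_\delta-C_1$ and $\phi-C_1$ are at most $\Phi-1$ for $r_0/2\le|w|\le r_0$ and all $\delta$. Define
\[
\Psi_\delta=C_1+\begin{cases}\rmax(\Phi,\vartheta_\delta-C_1)&\text{on }\{|w|<r_0\},\\ \rmax(\Phi,\phi-C_1)&\text{outside }\{|w|\le r_0/2\}.\end{cases}
\]
The two definitions agree on the overlap. Near a point where $\Phi=-\infty$ the regularized maximum equals its second argument, so $\Psi_\delta$ is smooth. Property (a) holds because $\vartheta_\delta(z(x)-z(t))$ is plurisubharmonic in $(t,x)$ and strictly so in $x$. Since $\gamma<\gamma_1$, property (b) holds for some $r$ independent of $\delta$. Property (c) follows from $\rmax\ge\max$.
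\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Condition (2) contains (1). Assume (1), and fix $\Omega,\omega',A',h_{A'}$ and $g$ as in (2). Let $I<\infty$ be the right side of the estimate in (2). Shrink $U$ so that $A'$ is trivial on it, and write $h_{A'}=e^{-\varphi}$ on $\Omega\cap U$. Consider the finite-dimensional space
\[
\HH=\Big\{\sigma\in H^0(X,K_X\otimes A\otimes E):\int_X|\sigma|^2_he^{-\phi}dV_\omega<\infty\Big\}.
\]
Using $dz$ and the frame of $A$, we also regard elements of $\HH$ as holomorphic sections of $E|_U$. Since $h$ is bounded below, $L^2$ forms for $h$ are locally $L^2$ in the usual sense.

\medskip\noindent\emph{Step 1: $\HH$ generates $E$ generically.}
Choose $t\in U$ near which $h$ is integrable, and apply Lemma \ref{lem:weights} to a neighborhood of $t$. Take $r'<r$ so small that $h$ is integrable on the ball of radius $r'$ about $t$. Let $e$ be a holomorphic section of $E$ near the closure of this ball. Let $\chi$ be a cut-off function supported in the ball and equal to $1$ for $|w|\le r'/2$.

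Apply (1) to $f=\dbar(\chi\,dz\otimes e)$ with the metric $e^{-\Psi_\delta(t,\cdot)}$. On $\operatorname{supp}f$ the function $e^{-\vartheta_\delta}$ is bounded and $i\partial\dbar\vartheta_\delta\ge i\partial\dbar|w|^2$. So we obtain solutions $u_\delta$ whose weighted norms are bounded uniformly in $\delta$. Each $u_\delta$ is holomorphic for $|w|<r'/2$, and $\vartheta_\delta$ is radial. The sub-mean value inequality therefore gives
\[
|u_\delta(t)|^2\int_{|w|<r'/2}e^{-\vartheta_\delta}d\lambda\le C .
\]
Thus $u_\delta(t)\to0$, and the sections $\chi\,dz\otimes e-u_\delta\in\HH$ have values at $t$ tending to $e(t)$. Hence the linear map $\HH\to E_t$ is onto.

Let $\sigma_1,\dots,\sigma_N$ be a basis of $\HH$ whose first $\operatorname{rk}E$ members form a basis of $E_t$. After shrinking $U$, they form a frame of $E|_U$. The set $\Omega\cap U$ is Stein. Fix Stein open sets $D'\Subset D\Subset\Omega\cap U$, and from now on let $\Psi_\delta$ be given by Lemma \ref{lem:weights} for $D$.

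\medskip\noindent\emph{Step 2: smooth Nakano semi-positive metrics.}
Put $m_\delta=\int_{|w|<r}e^{-\vartheta_\delta}d\lambda$. Define a smooth metric on the trivial bundle $D\times\HH$ by
\[
H_\delta(t)(\sigma,\tau)=\frac1{m_\delta}\int_X\la\sigma,\tau\ra_he^{-\Psi_\delta(t,\cdot)}dV_\omega .
\]
We claim that it is Nakano semi-positive.

Fix $t$ and $\delta$. Write $\Psi_j=\partial\Psi_\delta/\partial t_j$ and $\Psi_{j\bar k}=\partial^2\Psi_\delta/\partial t_j\partial\bar t_k$, which are smooth functions on $X$. Let $P$ be the orthogonal projection onto $\HH$ in the $L^2$ space of $he^{-\Psi_\delta(t,\cdot)}$, with norm $\|\cdot\|$. For constant sections $\tau_1,\dots,\tau_n$ of $D\times\HH$, put $v=\sum_j\Psi_j\tau_j$.

Differentiation under the integral shows that the Chern connection of $H_\delta$ is given on constant sections by $D_j\tau=-P(\Psi_j\tau)$. Moreover,
\[
\partial_j\dbar_kH_\delta(\tau_j,\tau_k)=H_\delta(D_j\tau_j,D_k\tau_k)-H_\delta(\Theta_{j\bar k}\tau_j,\tau_k).
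\]
Computing the left side under the integral and summing, we obtain Berndtsson's formula
\begin{equation}\label{eq:curv}
m_\delta\sum_{j,k}H_\delta(\Theta_{j\bar k}\tau_j,\tau_k)=\int_X\sum_{j,k}\Psi_{j\bar k}\la\tau_j,\tau_k\ra_he^{-\Psi_\delta}dV_\omega-\|v-Pv\|^2 .
\end{equation}
No derivative of $h$ has been taken.

The form $f=\dbar v=\sum\dbar\Psi_j\wedge\tau_j$ is smooth and closed on $X$. Let $B$ be the curvature operator of the metric $e^{-\Psi_\delta(t,\cdot)}$ on $A$. By (a), the Schur complement of the fiber block in the complex Hessian of $\Psi_\delta$ is semi-positive. Applied to the components of the $\tau_j$ in an orthonormal basis, this gives, almost everywhere,
\[
\la B^{-1}f,f\ra_h\le\sum_{j,k}\Psi_{j\bar k}\la\tau_j,\tau_k\ra_h .
\]
By (1) there is $u$ with $\dbar u=f$ and with $\|u\|^2$ at most the integral in \eqref{eq:curv}. Since $v-u\in\HH$, we have $\|v-Pv\|\le\|u\|$. So \eqref{eq:curv} is nonnegative, which proves the claim.

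\medskip\noindent\emph{Step 3: convergence of the metrics.}
Since $\gamma>n$, we have $m_\delta\ge c\,\delta^{2n-2\gamma}$, while the integral of $e^{-\vartheta_\delta}$ over $\{\sqrt\delta\le|w|<r\}$ is $O(\delta^{n-\gamma})$. For $\sqrt\delta<r$ put
\[
\kappa_\delta=m_\delta^{-1}e^{-\vartheta_\delta}\mathbf 1_{\{|w|<\sqrt\delta\}} .
\]
Then $\int\kappa_\delta\,d\lambda\le1$ and $\int\kappa_\delta\,d\lambda\to1$ as $\delta\to0$. By (b) and (c),
\[
H_\delta(t)(\sigma,\tau)=\frac1{m_\delta}\int_{|w|<r}\la\sigma,\tau\ra_h(t+w)\,e^{-\vartheta_\delta(w)}d\lambda(w)+O(m_\delta^{-1}).
\]
The function $\la\sigma,\tau\ra_h$ is locally integrable on $U$, and the kernels form an approximate identity. Hence
\begin{equation}\label{eq:conv}
H_\delta(\sigma,\tau)\longrightarrow\la\sigma,\tau\ra_h\quad\text{in }L^1(D).
\end{equation}
Property (b) also gives
\begin{equation}\label{eq:low}
\int|\sigma|^2_h(t+w)\,\kappa_\delta(w)\,d\lambda(w)\le H_\delta(t)(\sigma,\sigma).
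\end{equation}

\medskip\noindent\emph{Step 4: solving and averaging.}
On $\Omega\cap U$ write $g=\sum_{a\le\operatorname{rk}E}g_a\otimes\sigma_a$, with smooth closed scalar $(n,q)$-forms $g_a$. The same sum defines a closed form $\tilde g$ with values in the trivial bundle with fiber $\HH$.

By Step 2, Lemma \ref{lem:H} applies on $D$ to $H_\delta$ and the weight $\varphi$. It gives $\tilde u=\sum_{a\le N}\tilde u_a\otimes\sigma_a$, depending on $\delta$, with $\dbar\tilde u=\tilde g$ and
\begin{equation}\label{eq:lift}
\int_D|\tilde u|^2_{H_\delta}e^{-\varphi}dV_{\omega'}\le\int_D\la B_{h_{A'}}^{-1}\tilde g,\tilde g\ra_{H_\delta}e^{-\varphi}dV_{\omega'}\le I+o(1).
\end{equation}
The last inequality follows from \eqref{eq:conv}, since $g_a$, $\varphi$ and $\omega'$ are smooth near $\overline D$.

For small $\delta$ define an $E$-valued form on $D'$ by
\[
u_\delta=\sum_{a\le N}(\tilde u_a*\kappa_\delta)\otimes\sigma_a ,
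\]
where the convolution acts on the coefficients in the coordinates $z$. The $\sigma_a$ are holomorphic, so $\dbar u_\delta=\sum_{a\le\operatorname{rk}E}(g_a*\kappa_\delta)\otimes\sigma_a$. This tends to $g$ uniformly on $D'$.

By the Cauchy--Schwarz inequality,
\[
|u_\delta(x)|_h^2\le\int\Big|\sum_a\tilde u_a(x-w)\otimes\sigma_a(x)\Big|^2_{\omega'(x),h(x)}\kappa_\delta(w)\,d\lambda(w).
\]
Integrate over $D'$ and substitute $x=t+w$. Replacing the values of $\omega'$ and $\varphi$ at $x$ by those at $t$ costs a factor $1+o(1)$, by uniform continuity. The metric $h$ and the sections $\sigma_a$ are still evaluated at $t+w$, so \eqref{eq:low} applies. With \eqref{eq:lift} we get
\[
\int_{D'}|u_\delta|^2_he^{-\varphi}dV_{\omega'}\le(1+o(1))\int_D|\tilde u|^2_{H_\delta}e^{-\varphi}dV_{\omega'}\le I+o(1).
\]

\medskip\noindent\emph{Step 5: passing to the limit.}
Weak convergence in $L^2(he^{-\varphi})$ implies convergence of distributions, because $h$ is bounded below. A weak limit of $u_\delta$ therefore solves $\dbar u=g$ on $D'$ and has squared norm at most $I$. Let $D'$ exhaust $\Omega\cap U$ and take another weak limit. This gives a solution on $\Omega\cap U$ with the same bound. It is locally $L^2$ on $\Omega$, so it solves the equation on $\Omega$ by Lemma \ref{lem:ext}.
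\end{proof}

\subsection{Optimality of the bound}
In both examples $E$ is a subbundle of a flat trivial bundle, with the induced metric. The point is that the H\"ormander solution in the trivial bundle is forced to take values in $E$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Since $n\ge2$, Serre duality and Serre vanishing provide a very ample $H$ with $H^1(X,K_X\otimes A\otimes H^{-1})=0$. The sections of $H$ embed $E=H^{-1}$ in a trivial bundle $\OO^N$. The metric induced by the flat metric has negative curvature.

Let $h_A$ and $f$ be given. By the choice of $H$, we have $f=\dbar u$ with $u$ taking values in $E\otimes A$. Lemma \ref{lem:H} gives a solution $u'$ with values in $\OO^N\otimes A$ which satisfies \eqref{eq:est}. The difference $u-u'$ lies in $H^0(X,K_X\otimes A)^{\oplus N}=0$. So $u$ satisfies \eqref{eq:est}.

(2) Let $\pi:X\to\PP^{n-1}$ be the total space of $\OO(k)$. It is quasi-projective, so it carries a complete K\"ahler metric. Put $L=\pi^*\OO(1)$. Let $\phi$ be the local Fubini--Study weight of $\OO(1)$ and $\zeta$ the corresponding fiber coordinate. The weights
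\[
\tfrac12\phi+\tfrac1{2k}\log(e^{k\phi}+|\zeta|^2)
\]
define a metric of positive curvature on $L$. Let $E=\pi^*\OO(-1)\subset\OO^n$ with the induced metric, which is not semi-positive. Put $Q=\OO^n/\OO(-1)$ on $\PP^{n-1}$.

Let $A=L^j$ with $1\le j\le k$. Then $K_X\otimes A=\pi^*\OO(-l)$ with $l=n+k-j\ge2$. The Taylor coefficients along the fibers of a holomorphic section of $\pi^*Q(-l)$ are sections of $Q(-l-\nu k)$, $\nu\ge0$. These vanish, since $Q$ restricts to $\OO(1)\oplus\OO^{n-2}$ on every line. Hence $H^0(X,K_X\otimes A\otimes\pi^*Q)=0$.

Given $h_A$ and $f$, Lemma \ref{lem:H} gives a solution $u$ with values in $\OO^n\otimes A$ which satisfies \eqref{eq:est}. Its image in $K_X\otimes A\otimes\pi^*Q$ is holomorphic, hence zero. So $u$ takes values in $E\otimes A$.
\end{proof}

\section{The $L^p$-estimate and the multiple coarse estimate conditions}

\subsection{The $L^p$-estimate condition for $p\ne2$}
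We use \cite[Proposition 2.1]{DNWZ}. It says that a smooth strictly plurisubharmonic function near a closed coordinate ball is, on that ball, the weight of a positive metric on some power of a given positive line bundle.

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Suppose that such a constant exists.

\medskip\noindent\emph{Reduction to one variable.}
Let $\Delta=\{|z|<5\}\subset\C$ and let $B'$ be the unit ball of $\C^{n-1}$. After rescaling, a coordinate ball contains the closure of $\Delta\times B'$. On it, $h$ and $\omega$ are comparable to constant metrics. Let $g\in C_c^\infty(\Delta)$, and let $\psi$ be smooth and strictly subharmonic on $\C$. Let $\chi\in C_c^\infty(B')$ equal $1$ on $\frac12B'$.

Apply the estimate with the weight $\psi(z)+k|z'|^2$ to $f=\dbar(g(z)\chi(z')\,dz\wedge dz'\otimes e_1)$, where $e_1$ is the first member of a holomorphic frame of $E$. For $z'\in\frac12B'$, the first component of the solution is $g-G(\cdot,z')$ with $G$ holomorphic. Divide the estimate by $\int_{B'/2}e^{-pk|z'|^2/2}d\lambda$ and let $k\to\infty$. The contribution of $|z'|\ge\frac12$ is exponentially small. We obtain
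\begin{equation}\label{eq:one}
\inf_{G\in\OO(\Delta)}\int_\Delta|g-G|^pe^{-p\psi/2}d\lambda\le C\int_\Delta|g_{\bar z}|^p\,\psi_{z\bar z}^{-p/2}e^{-p\psi/2}d\lambda ,
\end{equation}
with $C$ independent of $g$ and $\psi$. If $n=1$, this is immediate.

\medskip\noindent\emph{The case $p<2$.}
Fix $0<a<(2-p)/p$. Let $\chi_0\in C_c^\infty(\{|z|<4\})$ equal $1$ for $|z|\le3$. Let $\rho\ge0$ be smooth and subharmonic, with $\rho=0$ for $|z|\le2$ and $\rho\ge1$ for $|z|\ge3$. For $0<\epsilon<1/4$ and $M>0$ put
\[
g=\frac{\chi_0(z)\,(1-\chi_0(z/\epsilon))}{z},\qquad\psi=a\log(|z|^2+\epsilon^2)+|z|^2+M\rho .
\]

On $3\epsilon\le|z|\le4\epsilon$ we have $|g_{\bar z}|\le C\epsilon^{-2}$, $\psi_{z\bar z}\ge c\epsilon^{-2}$ and $e^{-p\psi/2}\le\epsilon^{-pa}$. On $3\le|z|\le4$ we have $\psi\ge M$ and $\psi_{z\bar z}\ge1$. So the right side of \eqref{eq:one} is $O(\epsilon^{2-p-pa}+e^{-pM/2})$, which can be made arbitrarily small.

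The left side is at least $c\inf_G\int_{1<|z|<2}|1-zG|^pd\lambda$, with $c>0$ independent of $\epsilon$ and $M$. This infimum is positive, because $|1-zG|^p$ is subharmonic and equals $1$ at $0$. This is a contradiction.

\medskip\noindent\emph{The case $p>2$.}
Fix $g\in C_c^\infty(\Delta)$ with $g=1/z$ for $1/2\le|z|\le4$. For an integer $N\ge1$ and $0<\epsilon\le1$ put
\[
\psi=\tfrac2p\log(|z^N-1|^2+\epsilon^2)+|z|^2 .
\]
On $\operatorname{supp}g_{\bar z}$ we have $|z^N-1|\ge1/2$ and $\psi_{z\bar z}\ge1$. So the right side of \eqref{eq:one} is bounded independently of $N$ and $\epsilon$.

Fix $N$ and let $\epsilon\to0$. By Montel's theorem and Fatou's lemma there is $G\in\OO(\Delta)$ with
\[
\int_\Delta|g-G|^p\,|z^N-1|^{-2}d\lambda\le C_1,
\]
where $C_1$ does not depend on $N$. Finiteness of the integral forces $1-zG$ to vanish at the $N$-th roots of unity. Thus $1-zG=(1-z^N)F$ with $F$ holomorphic and $F(0)=1$. By the sub-mean value inequality,
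\[
C_1\ge3^{-p}\int_{2<|z|<3}|z^N-1|^{p-2}|F|^pd\lambda\ge c\,(2^N-1)^{p-2}.
\]
This fails for large $N$.
\end{proof}

\subsection{The multiple coarse $L^2$-estimate condition}
We use the following known fact: if $F$ is Griffiths semi-positive, then $S^mF\otimes\det F$ with its natural metric is Nakano semi-positive for all $m\ge1$ (see \cite{LSY}). It follows from Berndtsson's theorem \cite[Theorem 1.2]{Ber} applied to $\OO(m+\operatorname{rk}F)$ on $\PP(F)$. Indeed, by unitary invariance, the $L^2$ metric on the direct image is a constant multiple of the natural one.

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
Let $r=\operatorname{rk}E$ and $F=E\otimes\C^r$. Then $F$ is Griffiths semi-positive and $\det F=(\det E)^r$. By Cauchy's formula,
\[
S^mF=\bigoplus_\mu S^\mu E\otimes S^\mu\C^r ,
\]
where $\mu$ runs over the partitions of $m$ with at most $r$ parts. By Schur--Weyl duality, $E^{\otimes m}$ is a direct sum of copies of the same bundles $S^\mu E$.

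Both decompositions come from decompositions of representations of $GL_r(\C)$. They can therefore be taken holomorphic and orthogonal, and the metric on each summand is a constant multiple of the natural one. Hence each $S^\mu E\otimes(\det E)^r$ is Nakano semi-positive, and so is the metric $h^{\otimes m}(\det h)^r$ on $E^{\otimes m}$. Lemma \ref{lem:H} now gives the required estimate for $h^{\otimes m}$ with
\[
C_m=\Big(\frac{\sup\det h}{\inf\det h}\Big)^{r}.
\]

For the last assertion, restrict the universal quotient bundle of $\PP^n$ to a bounded ball in an affine chart. In suitable orthonormal frames its curvature form is $u\mapsto\sum_{j,k}u_{jk}\overline{u_{kj}}$ (see \cite[Chapter VII]{Dem}). This is nonnegative on decomposable tensors and negative on nonzero skew-symmetric ones. So for $n\ge2$ the metric is Griffiths semi-positive but not Nakano semi-positive.
\end{proof}

\end{document}
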